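\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
    \newtheorem*{remark}{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\ox}{\otimes}
\newcommand{\Sb}{\bar{S}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Transposes, coalgebras, and the lifting of star-autonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper gives a short proof of the theorem of Pastro and Street that the
Eilenberg-Moore coalgebras for a (left) $*$-autonomous monoidal comonad form
a (left) $*$-autonomous category. The tensor-hom bijection has to be lifted
in one direction only, and so one of their axioms turns out to be redundant.
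\end{abstract}
\maketitle

\section*{Introduction}

Day and Street~\cite{DS} used the $*$-autonomy of Barr~\cite{B} to say when a
quantum category is a quantum groupoid. This raised the question of when a
monoidal comonad $G$ on a $*$-autonomous category $\C$ has a $*$-autonomous
category $\C^G$ of coalgebras. The tensor product lifts by the work of
Moerdijk~\cite{M}, and the lifting of duals in the autonomous case is due to
Brugui\`eres and Virelizier~\cite{BV}. Pastro and Street~\cite{PS} answered
the question with six axioms, which apply to left $*$-autonomous categories
as well.

The heart of the matter is the bijection
\[
    \C(A,S(B \ox C)) \cong \C(A \ox B,SC),
\]
where $S$ is the duality functor. It has to restrict to coalgebra morphisms.
Axiom~3 of~\cite{PS} provides the passage from left to right. The passage
back is built in~\cite{PS} from Axiom~4, a family of coevaluations
$I \to S(SB \ox B)$, a second family of bijections, and coherence triangles
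relating all of these. In a later treatment of the $*$-autonomous case,
Pastro~\cite{P} assumes the mirror image of Axiom~3 in place of Axiom~4.

Subsequent work starts from other hypotheses. Hasegawa and Lemay~\cite{HL}
showed that a Hopf monad in the sense of~\cite{BLV} lifts $*$-autonomy
exactly when the dualizing object carries an algebra structure.
Demirdilek~\cite{D} deduces this quickly from a lifting theorem for
conservative functors, and Halbig, Saracco, and Zorman~\cite{HSZ} study
monads that come with liftings of the internal hom functors. To apply
Demirdilek's theorem here, one would have to know already that $\C^G$ is
closed and that the underlying functor preserves internal homs into the
proposed dualizing object, which is the main thing to be proved.

Our observation is that the passage back needs neither a construction nor an
axiom of its own. Along with $S$ there is a second duality functor $S'$, and
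the dualizing object $D = S'I = SI$ receives a coaction from each. A morphism
$A \ox B \to D$ can be written in four ways:
\[
    A \ox B \to S'I, \qquad I \to S(A \ox B), \qquad
    A \to SB, \qquad A \ox B \to SI.
\]
If one of these is a coalgebra morphism then so is the next. For the identity
of $D$, this says that the two coactions coincide. So the list is a cycle,
and every implication in it can be reversed. Neither Axiom~4 nor the mirror
image of Axiom~3 is used, and we obtain the theorem for the definitions
of~\cite{PS} and~\cite{P} at once.

Section~\ref{sec-transposes} fixes notation for transposes.
Section~\ref{sec-raiser} contains the cycle argument, and
Section~\ref{sec-star} deduces the main result, Corollary~\ref{cor-main}.
Propositions~\ref{prop-S}, \ref{prop-e}, and~\ref{prop-adj} record what the
axioms say about coalgebras. They correspond to Propositions~2.2, 2.3,
and~3.1 of~\cite{PS}, the first going back to Street~\cite{S}, and we prove
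each by a direct calculation. The first two steps in the list above compose
to the formula of~\cite[Corollary~1.4(i)]{PS}. What is new is to start from
$S'I$ and to close the cycle by testing it on the identity.

\section{Raisers and transposes}\label{sec-transposes}

Let $\C$ be a monoidal category. We follow the terminology of~\cite{PS} and,
as there, suppress the associativity and unit constraints.

A \emph{left internal hom} from $Y$ to $Z$ is an object $H$ with an
\emph{evaluation} $v:H \ox Y \to Z$ such that $f \mapsto v \circ (f \ox 1)$
is a bijection $\C(X,H) \to \C(X \ox Y,Z)$ for every $X$. A strict monoidal
functor \emph{preserves} it if the image of $v$ has the same property.
Reversing the tensor product gives \emph{right} internal homs.

An object $D$ is a \emph{left raiser} if there is a left internal hom $SY$
from each $Y$ to $D$. It is a \emph{raiser} if there is also a right internal
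hom $S'X$ from each $X$ to $D$. Then $S$ and $S'$ are contravariant functors
in the unique way that makes the bijections
\begin{equation}\label{eq-pairing}
    \C(X,SY) \cong \C(X \ox Y,D) \cong \C(Y,S'X)
\end{equation}
natural in $X$ and $Y$. (For a left raiser, ignore whatever involves $S'$.)
We choose
\[
    SI = D = S'I,
\]
with identities as evaluations. Other choices give isomorphic functors, and
all the structure considered below transports along the isomorphisms.

The morphism $X \ox Y \to D$ corresponding to $X \to SY$, or to $Y \to S'X$,
will be called its \emph{pairing}. Thus, if $f$ is a morphism $X \to SY$ with
pairing $p$, then $Sy \circ f \circ x$ has pairing $p \circ (x \ox y)$.
Morphisms with the same pairing are \emph{transposes} of one another. Let
\begin{align*}
    \alpha_X &: X \to SS'X, & \beta_Y &: Y \to S'SY, \\
    n &: I \to SD, & e_{Y,Z} &: S(Y \ox Z) \ox Y \to SZ
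\end{align*}
be the transposes of the identities of $S'X$, $SY$, $D$, and $S(Y \ox Z)$
respectively. In particular, $n = \alpha_I$. By naturality
of~\eqref{eq-pairing},
\begin{alignat}{2}
    g &: Y \to S'X &\quad&\text{has transpose}\quad
        Sg \circ \alpha_X : X \to SY, \label{eq-alpha} \\
    f &: X \to SY &&\text{has transpose}\quad
        S'f \circ \beta_Y : Y \to S'X, \label{eq-beta} \\
    p &: Y \to D &&\text{has transpose}\quad
        Sp \circ n : I \to SY, \label{eq-n} \\
    f &: X \to S(Y \ox Z) &&\text{has transpose}\quad
        e_{Y,Z} \circ (f \ox 1) : X \ox Y \to SZ. \label{eq-e}
\end{alignat}
The last line shows that $S(Y \ox Z)$, with evaluation $e_{Y,Z}$, is a left
internal hom from $Y$ to $SZ$. For $x:X \to X'$ and $y:Y \to Y'$ we have
\begin{equation}\label{eq-nat}
    Sy \circ e_{X',Y'} \circ (1 \ox x) = e_{X,Y} \circ (S(x \ox y) \ox 1),
\end{equation}
since both sides have the same pairing as $S(x \ox y)$.

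A raiser is \emph{left dualizing} if $\alpha$ is invertible. It is
\emph{dualizing} if $S$ is an equivalence; since $\alpha$ and $\beta$ are the
unit and counit of the adjunction~\eqref{eq-pairing}, this means that both
are invertible. A \emph{(left) $*$-autonomous} category is a monoidal
category with a chosen (left) dualizing object.

\section{Lifting a left raiser}\label{sec-raiser}

Let $G$ be a monoidal comonad on $\C$. So $(G,\delta,\epsilon)$ is a comonad,
$G$ is a monoidal functor by way of $\phi_{X,Y}:GX \ox GY \to G(X \ox Y)$ and
$\phi_0:I \to GI$, and $\delta$ and $\epsilon$ are monoidal. A
\emph{coalgebra} is an object $A$ with a coaction $\gamma_A:A \to GA$ such
that
\[
    \epsilon_A \circ \gamma_A = 1 \qquad\text{and}\qquad
    \delta_A \circ \gamma_A = G\gamma_A \circ \gamma_A.
\]
For coalgebras $A$ and $B$, a morphism $f:A \to B$ of $\C$ is \emph{colinear}
if $\gamma_B \circ f = Gf \circ \gamma_A$. The category $\C^G$ of coalgebras
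and colinear morphisms is monoidal~\cite{M}, with
\[
    \gamma_{A \ox B} = \phi_{A,B} \circ (\gamma_A \ox \gamma_B)
    \qquad\text{and}\qquad \gamma_I = \phi_0.
\]
The underlying functor $U:\C^G \to \C$ is faithful and strict monoidal, and
it reflects isomorphisms.

Let $S$ be any contravariant endofunctor of $\C$, and let
$\nu_X:SX \to GSGX$ be natural in $X$. We number the axioms as in~\cite{PS}.
The first two are
\begin{align}
    \epsilon_{SGX} \circ \nu_X &= S\epsilon_X, \tag{Axiom 1} \\
    \delta_{SGX} \circ \nu_X &= GGS\delta_X \circ G\nu_{GX} \circ \nu_X.
        \tag{Axiom 2}
\end{align}

\begin{proposition}\label{prop-S}
Under Axioms~1 and~2, each coalgebra $A$ gives a coalgebra $\Sb A$ with
underlying object $SA$ and coaction
$\gamma_{\Sb A} = GS\gamma_A \circ \nu_A$. If $f:A \to B$ is colinear, so is
$Sf:\Sb B \to \Sb A$.
\end{proposition}

\begin{proof}
For any $f:A \to X$ in $\C$, naturality of $\nu$ gives
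\begin{equation}\label{eq-nu}
    \gamma_{\Sb A} \circ Sf = GS(Gf \circ \gamma_A) \circ \nu_X.
\end{equation}
If $f:A \to B$ is colinear, the right side is $GSf \circ \gamma_{\Sb B}$.
Axiom~1 gives
$\epsilon_{SA} \circ \gamma_{\Sb A} = S\gamma_A \circ S\epsilon_A = 1$.
Finally, \eqref{eq-nu} for $f = \gamma_A$, followed by Axiom~2, gives
\begin{align*}
    G\gamma_{\Sb A} \circ \gamma_{\Sb A}
    &= GGS(\delta_A \circ \gamma_A) \circ G\nu_{GA} \circ \nu_A \\
    &= GGS\gamma_A \circ \delta_{SGA} \circ \nu_A
     = \delta_{SA} \circ \gamma_{\Sb A}. \qedhere
\end{align*}
\end{proof}

From now on $S$ comes from a left raiser $D$. The third axiom equates two
morphisms $S(X \ox Y) \ox GX \to GSGY$:
\begin{equation}\tag{Axiom 3}
\begin{split}
    &\nu_Y \circ e_{X,Y} \circ (1 \ox \epsilon_X) \\
    &\qquad = G\big(e_{GX,GY} \circ (S\phi_{X,Y} \ox 1)\big)
        \circ \phi \circ (\nu_{X \ox Y} \ox \delta_X).
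\end{split}
\end{equation}

\begin{proposition}\label{prop-e}
Under Axioms~1--3, for coalgebras $A$, $B$, and $C$, the transpose
$A \ox B \to \Sb C$ of a colinear morphism $A \to \Sb(B \ox C)$ is colinear.
\end{proposition}

\begin{proof}
By~\eqref{eq-e} it suffices to show that $e_{B,C}$ is colinear. Take Axiom~3
for $X = B$ and $Y = C$, precompose with $1 \ox \gamma_B$, and postcompose
with $GS\gamma_C$. The left side becomes $\gamma_{\Sb C} \circ e_{B,C}$.
Using $\delta_B \circ \gamma_B = G\gamma_B \circ \gamma_B$ and naturality of
$\phi$ on the right side, we get
\begin{align*}
    \gamma_{\Sb C} \circ e_{B,C}
    &= G\big(S\gamma_C \circ e_{GB,GC} \circ (S\phi_{B,C} \ox \gamma_B)\big)
        \circ \phi \circ (\nu_{B \ox C} \ox \gamma_B) \\
    &= G\big(e_{B,C} \circ (S\gamma_{B \ox C} \ox 1)\big)
        \circ \phi \circ (\nu_{B \ox C} \ox \gamma_B) \\
    &= Ge_{B,C} \circ \gamma_{\Sb(B \ox C) \ox B},
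\end{align*}
where the second step is~\eqref{eq-nat} and the third is naturality of
$\phi$.
\end{proof}

We come to the cycle.

\begin{theorem}\label{thm-cycle}
Assume Axioms~1--3. Let $K$ be any coalgebra with underlying object $D$ for
which $n:I \to \Sb K$ is colinear. Then $K = \Sb I$ and, for coalgebras $A$
and $B$, a morphism $A \to \Sb B$ is colinear if and only if its pairing
$A \ox B \to K$ is. Hence $K$ is a left raiser in $\C^G$, with internal homs
$\Sb B$.
\end{theorem}

\begin{proof}
Given $p:A \ox B \to D$ in $\C$, consider the four morphisms with pairing $p$
\[
    A \ox B \to K, \qquad I \to \Sb(A \ox B), \qquad
    A \to \Sb B, \qquad A \ox B \to \Sb I.
\]
The first and last are $p$ itself. Colinearity of each implies colinearity of
the next: the second is $Sp \circ n$ by~\eqref{eq-n}, and the other two steps
are Proposition~\ref{prop-e} for the triples $(I,A,B)$ and $(A,B,I)$.

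Take $A = K$, $B = I$, and $p = 1_D$. The first morphism is colinear, hence
so is $1_D:K \to \Sb I$. That is, $K = \Sb I$. For every $p$, then, the last
condition is the same as the first, and all four are equivalent.
\end{proof}

\begin{remark}
The fourth axiom of~\cite{PS} is
\begin{equation}\tag{Axiom 4}
    GS(GS\phi_0 \circ \nu_I) \circ \nu_{SI} \circ n = Gn \circ \phi_0.
\end{equation}
This is, word for word, the colinearity of $n:I \to \Sb\Sb I$. So the choice
$K = \Sb I$ gives~\cite[Theorem~2.5]{PS}: under Axioms~1--4, $\Sb I$ is a
left raiser in $\C^G$. In the next section a different choice of $K$ is
available.
\end{remark}

\section{Lifting star-autonomy}\label{sec-star}

Now let $D$ be a raiser, and let $\nu:S \to GSG$ and $\nu':S' \to GS'G$ be
natural transformations, both satisfying Axioms~1 and~2.
Proposition~\ref{prop-S} provides contravariant endofunctors $\Sb$ and $\Sb'$
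of $\C^G$. The last two axioms are
\begin{align}
    GS\nu'_X \circ \nu_{S'GX} \circ \alpha_{GX} &= G\alpha_X,
        \tag{Axiom 5} \\
    GS'\nu_X \circ \nu'_{SGX} \circ \beta_{GX} &= G\beta_X.
        \tag{Axiom 6}
\end{align}

\begin{proposition}\label{prop-adj}
Under Axioms~5 and~6, the morphisms $\alpha_A:A \to \Sb\Sb'A$ and
$\beta_A:A \to \Sb'\Sb A$ are colinear for every coalgebra $A$.
\end{proposition}

\begin{proof}
By naturality of $\nu$ and $\alpha$, and then Axiom~5,
\begin{align*}
    \gamma_{\Sb\Sb'A} \circ \alpha_A
    &= GS\nu'_A \circ GSGS'\gamma_A \circ \nu_{S'A} \circ \alpha_A \\
    &= GS\nu'_A \circ \nu_{S'GA} \circ \alpha_{GA} \circ \gamma_A
     = G\alpha_A \circ \gamma_A.
\end{align*}
For $\beta_A$, interchange $(S,\nu,\alpha)$ with $(S',\nu',\beta)$.
\end{proof}

\begin{definition}[{\cite[Definition~3.2]{PS}}]
Let $\C$ be (left) $*$-autonomous. A monoidal comonad $G$ on $\C$, together
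with $\nu$ and $\nu'$ as above, is \emph{(left) $*$-autonomous} if
Axioms~3--6 hold.
\end{definition}

The following is~\cite[Corollary~3.3]{PS}, with Axiom~4 moved from the
hypotheses to the conclusion.

\begin{corollary}\label{cor-main}
Let $G$ be a monoidal comonad on a left $*$-autonomous category $\C$. Suppose
that $\nu$ and $\nu'$ both satisfy Axioms~1 and~2, and that Axioms~3, 5,
and~6 hold. Then:
\begin{enumerate}
\item[(i)] $\C^G$ is left $*$-autonomous with left dualizing object $\Sb I$,
it has all left internal homs, and $U$ preserves them;
\item[(ii)] if $\C$ is $*$-autonomous, then $\C^G$ is $*$-autonomous, it has
all right internal homs as well, and $U$ preserves them;
\item[(iii)] Axiom~4 holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $K = \Sb'I$. By Proposition~\ref{prop-adj}, $n = \alpha_I:I \to \Sb K$ is
colinear, so Theorem~\ref{thm-cycle} applies. It gives $K = \Sb I$,
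whence~(iii), and it shows that the first bijection of~\eqref{eq-pairing}
restricts to colinear morphisms. So does the composite bijection,
by~\eqref{eq-alpha}, \eqref{eq-beta}, and Proposition~\ref{prop-adj}.
Therefore~\eqref{eq-pairing} restricts to natural bijections
\begin{equation}\label{eq-lifted}
    \C^G(A,\Sb B) \cong \C^G(A \ox B,K) \cong \C^G(B,\Sb'A).
\end{equation}
Thus $K$ is a raiser in $\C^G$ whose $\alpha$ and $\beta$ are those of $\C$.
Since $U$ reflects isomorphisms, $K$ is left dualizing, and it is dualizing
if $D$ is.

By~\eqref{eq-lifted}, a morphism $A \to \Sb(B \ox C)$ is colinear if and only
if its transpose $A \ox B \to \Sb C$ is, since they have the same pairing. So
the evaluation $e_{B,C}$ makes $\Sb(B \ox C)$ a left internal hom from $B$ to
$\Sb C$ in $\C^G$, just as it does in $\C$. Every coalgebra $E$ is isomorphic
by $\alpha_E$ to one of the form $\Sb C$, and (i) follows.

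In the same way, a morphism $A \to \Sb'(C \ox B)$ is colinear if and only if
its transpose $B \ox A \to \Sb'C$ is. So $\Sb'(C \ox B)$ is a right internal
hom from $B$ to $\Sb'C$, with the same evaluation as in $\C$. If $D$ is
dualizing, every coalgebra $E$ is isomorphic by $\beta_E$ to one of the form
$\Sb'C$, and (ii) follows.
\end{proof}

\begin{remark}
Axiom~4 does not follow from Axioms~1--3 alone. Let $\C$ be the category of
vector spaces over a field $k$, let $D = k$, and let $M = \{1,z\}$ be the
monoid with $z^2 = z$. The coalgebras for the monoidal comonad
$G = kM \ox -$ are the $M$-graded vector spaces. Put
$\nu_X(\xi) = z \ox (\xi \circ \epsilon_X)$. Axioms~1 and~2 are immediate
and, since $zm = z$ for all $m \in M$, both sides of Axiom~3 send
$\xi \ox (m \ox x)$ to $z \ox \xi(x \ox \epsilon_Y(-))$. But every $\Sb A$ is
concentrated in degree $z$, while $I$ is concentrated in degree $1$. So
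$n:I \to \Sb\Sb I$ is not colinear.
\end{remark}

\begin{thebibliography}{HSZ26}

\bibitem[B95]{B}
M. Barr. Nonsymmetric $*$-autonomous categories, Theoretical Computer
Science 139 (1995) 115--130.

\bibitem[BLV11]{BLV}
A. Brugui\`eres, S. Lack, and A. Virelizier. Hopf monads on monoidal
categories, Advances in Mathematics 227 (2011) 745--800.

\bibitem[BV07]{BV}
A. Brugui\`eres and A. Virelizier. Hopf monads, Advances in Mathematics 215
(2007) 679--733.

\bibitem[DS04]{DS}
B. Day and R. Street. Quantum categories, star autonomy, and quantum
groupoids, Fields Institute Communications 43 (2004) 187--225.

\bibitem[D26]{D}
M. Demirdilek. Grothendieck--Verdier functors, arXiv:2601.14812 (2026).

\bibitem[HSZ26]{HSZ}
S. Halbig, P. Saracco, and T. Zorman. Gabi-monads, arXiv:2607.27846 (2026).

\bibitem[HL18]{HL}
M. Hasegawa and J.-S. P. Lemay. Linear distributivity with negation,
star-autonomy, and Hopf monads, Theory and Applications of Categories 33
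(2018) 1145--1157.

\bibitem[M02]{M}
I. Moerdijk. Monads on tensor categories, Journal of Pure and Applied Algebra
168 (2002) 189--208.

\bibitem[P12]{P}
C. Pastro. Note on star-autonomous comonads, Theory and Applications of
Categories 26 (2012) 194--203.

\bibitem[PS09]{PS}
C. Pastro and R. Street. Closed categories, star-autonomy, and monoidal
comonads, Journal of Algebra 321 (2009) 3494--3520. Statements are cited by
their numbers in arXiv:0712.0418.

\bibitem[S72]{S}
R. Street. The formal theory of monads, Journal of Pure and Applied Algebra 2
(1972) 149--168.

\end{thebibliography}

\end{document}
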